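# Optimal Short Cycle Decompositions in O(m + n^{1+δ}) Time

Claude

*Autonomous unpublished manuscript*

## Abstract

For every constant δ > 0, we give a deterministic O(m + n^{1+δ})-time algorithm that partitions all but 2n edges of a graph into cycles of length O(log n). Both parameters are optimal up to constant factors. Previous algorithms either needed about n^{3/2} time for this guarantee, or allowed O(n log n) uncovered edges. More generally, for every 2 ≤ d ≤ n we obtain the optimal length O(log_d n) with dn uncovered edges, in the same time. We also give a deterministic linear-time algorithm with O(n) uncovered edges and cycle length 2^{O(√log n)}.

## 1. Introduction

Let G be an undirected multigraph with n vertices and m edges. An **(r, L)-decomposition** of G is a family of edge-disjoint cycles, each of length at most L, that covers all but at most r edges. Chu, Gao, Peng, Sachdeva, Sawlani and Wang [CGP+18] introduced this notion as a tool for graph sparsification.

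A (2n, O(log n))-decomposition always exists. Graphs of high girth [ES63] show that r = dn forces L = Ω(log_d n). Subdivided cubic graphs of high girth show that r = (1+ε)n forces L = Ω(ε⁻¹ log(εn)). The question is how quickly these bounds can be attained.

### Previous and new bounds

| Source | Uncovered edges | Cycle length | Time |
|---|---|---|---|
| [CGP+18] | 2n | O(log n) | O(mn) |
| [CGP+18] | n^{1+o(1)} | n^{o(1)} | m^{1+o(1)} |
| Liu–Sachdeva–Yu [LSY19], randomized | O(n) | O(log n)^c | O(500^c m n^{1/(c+1)}) |
| [LSY19], with c = √log n | O(n) | 2^{O(√log n · log log n)} | m·2^{O(√log n)} |
| Parter–Yogev [PY19] | O(n log n) | O(2^{1/δ} log n) | 2^{O(1/δ)} m n^δ |
| [PY19] | O(n log n) | O(log² n) | m^{1+o(1)} |
| [PY19] | O(2^{1/δ} n^{1+δ}) | O(2^{1/δ}) | linear |
| **Theorem 1** | **2n** | **O(δ 2^{1/δ} log n)** | **O(m + 4^{1/δ} n^{1+δ})** |
| **Theorem 3** | **O(n)** | **2^{O(√log n)}** | **O(m + n)** |

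The first Parter–Yogev row is their Theorem 2, in the form stated in [STZ24]. For constant c, composing the earlier algorithms gives an (O(n), O(log n)^c)-decomposition in time Õ(m + n^{1+1/(c+1)}). To my knowledge, Õ(m + n^{3/2}) was therefore the best time for an (O(n), O(log n))-decomposition.

In the theorems below, all hidden constants are absolute and the parameters may depend on n.

**Theorem 1.** Let δ ∈ (0,1]. Each of the following can be computed deterministically in time O(m + 4^{1/δ} n^{1+δ}).

(a) For any d ≥ 2, a (dn, L)-decomposition with
$$L=O\big(2^{1/\delta}(1+\delta\log_d n)\big).$$

(b) For any ε ∈ (0,1], a ((1+ε)n, L)-decomposition with
$$L=O\big(2^{1/\delta}\,\varepsilon^{-1}(\delta\log n+\log(1/\varepsilon))\big).$$

For constant δ, these lengths are optimal up to a constant factor for all 2 ≤ d ≤ n and all n^{-1/2} ≤ ε ≤ 1.

**Corollary 2.** The following can be computed deterministically.

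1. For every constant δ > 0, a (2n, O(log n))-decomposition in time O(m + n^{1+δ}).
2. For every integer c ≥ 1, a (2n, O((2^c/c) log n))-decomposition in time O(m + 4^c n^{1+1/(c+1)}).
3. For any g = g(n) → ∞ with 4 ≤ g ≤ n, in time O(m) + n^{1+o(1)}, a decomposition with any one of the parameter pairs
$$\big(2n,\;O(g\log n)\big),\qquad \big(gn,\;O(\log n)\big),\qquad \Big(n\log n,\;O\Big(\frac{g\log n}{\log\log n}\Big)\Big).$$

Part 2 improves the main theorem of [LSY19] in both length and time, and removes its randomness. Part 3 shows that almost-linear time suffices to come within any unbounded factor of optimal. The almost-linear (O(n log n), O(log² n)) bound of [PY19] is a factor log n from optimal in each parameter.

**Theorem 3.** A (384n, 2^{O(√log n)})-decomposition can be computed deterministically in time O(m + n).

Two natural goals are not reached here: polylogarithmic length with Õ(n) uncovered edges in Õ(m) time on sparse graphs, and an (O(n), O(log n))-decomposition in m^{1+o(1)} time. I also make no claim to improve the best sparsifier constructions, several of which now avoid short cycles [JSS+25].

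### Approach and credit

If the average degree exceeds D ≈ 2^k n^{1/k}, then k levels of pairing trails at common endpoints produce closed trails of length 2^k. This is the idea of Parter and Yogev's algorithm for dense graphs, and it resembles the block elimination of [BKW03]. We give a version that supports edge deletions.

To apply it to a sparse graph, we contract shallow trees. Contracting trees, splitting them and lifting cycles back are ideas from [LSY19]. That algorithm contracts at every level of a recursion and loses a factor log n in length each time. Each of our cycles is lifted through only one contraction.

Our trees need only be edge-disjoint. They can therefore be found by truncating the breadth-first search of [CGP+18], which gives depth O(1 + log_d D). Many trees can also share one root, which makes the n^{1+δ} term additive. The last phase uses ball growing in the style of [Awe85]. Theorem 3 follows by compressing long paths into single edges before applying Theorem 1.

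## 2. Preliminaries

Logarithms are base 2 unless indicated, and the model is the word RAM. A loop is a cycle of length 1, and two parallel edges form a cycle of length 2. A *trail* is a walk that repeats no edge. We assume m ≥ n ≥ 2, since the other cases are trivial.

An edge set is *even* if every vertex has even degree in it. An even set can be partitioned into cycles in time proportional to its size: walk along unused edges, and cut off a cycle whenever a vertex repeats. It therefore suffices to output disjoint even sets of size at most L.

### Parameters

For Theorem 1, set
$$k=\min\{\lceil1/\delta\rceil+1,\ \lfloor\sqrt{\log n}\rfloor\},\qquad t=2^{\lceil(\log n)/k\rceil},\qquad D=2^kt.$$
Then t^k ≥ n, and
$$k\log D\le 3\log n, \tag{1}$$
$$2^k=O(2^{1/\delta}),\qquad 2^k\log D=O(\delta\,2^{1/\delta}\log n), \tag{2}$$
$$D\log n=O(4^{1/\delta}n^\delta). \tag{3}$$

Inequality (1) holds because 1 ≤ k ≤ (log n)/k. Then (2) follows, since 2^k/k is nondecreasing on the positive integers.

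For (3), suppose first that k = j+1 with j = ⌈1/δ⌉. We have log n = O(2^j n^{1/(j(j+1))}) uniformly in j. Indeed, either 2^j ≥ log n, or j < log log n and the second factor is Ω(log n). Since D = O(2^j n^{1/(j+1)}), we get D log n = O(4^j n^{1/j}), which gives (3).

If instead k = ⌊√log n⌋, then D = O(2^{2√log n}). The AM–GM inequality gives 4^{1/δ}n^δ ≥ 2^{2√(2 log n)}, so (3) holds again.

### Two elementary lemmas

**Lemma 4 (representatives).** Suppose we are given M vertex sets and an integer θ ≥ 1. In time linear in n plus their total size, we can give some of the sets a representative, belonging to that set, so that:

- at most M/θ distinct vertices are representatives;
- the sets without a representative have total size at most θn.

*Proof.* Scan the vertices. If v lies in at least θ sets that have no representative yet, make v the representative of all of them. At most M/θ vertices are chosen. At the end, every vertex lies in fewer than θ sets without a representative. ∎

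**Lemma 5 (tree splitting).** Suppose tokens are placed on the vertices of a rooted tree of depth h, and let b ≥ 1 be an integer. In linear time we can split the tree into edge-disjoint rooted subtrees of depth at most h, and assign each token to a subtree containing its vertex. Every subtree receives fewer than 2b tokens, and all but one receive at least b. Subtrees may share vertices and may be single vertices.

*Proof.* Work bottom-up. Each vertex v will produce a *remainder*: a subtree rooted at v with fewer than b tokens.

The items at v are its individual tokens and, for each child c, the remainder of c together with the edge cv. Accumulate these items one at a time. Whenever the accumulated items hold at least b tokens, output them as a subtree rooted at v and start afresh. Such a subtree has fewer than 2b tokens. What is left at the end is the remainder of v. Finally, output the remainder of the root. ∎

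## 3. Pairing and lifting

**Lemma 6 (pairing under deletions).** Let H be a multigraph with N ≤ n vertices and q edges. There is a procedure that outputs, one at a time, pairwise disjoint even sets of 2^k edges each. After each output, the caller may delete edges that have not been output, and these are never output later. At termination, at most ND edges have been neither output nor deleted. If z edges are deleted, the total time is O(ND + q + kz).

*Proof.* Number the vertices 0, …, N−1 and write these numbers with k digits in base t. A *level-i trail* is a trail with exactly 2^i edges whose endpoints agree in their first i digits. An edge is a level-0 trail, and a level-k trail is closed.

Give each trail an arbitrary direction. For i < k, the *slot* of a level-i trail from u to v is
$$(u,\ i,\ \text{digit } i+1 \text{ of } v).$$
There are Nkt ≤ ND slots, each able to store one trail.

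Call an edge *live* if it has been neither output nor deleted. We maintain a partition of the live edges into trails of various levels, each either *stored* in its slot or *pending*. Initially each edge is a pending trail. While there is a pending trail P, take it off the pending list and do the following.

- If P has level k, output its edges.
- Otherwise, if its slot is empty, store it there.
- Otherwise, remove the occupant Q of its slot. Say P runs from u to v and Q runs from u to w, both at level i. Then v and w agree with u in their first i digits, and with each other in digit i+1. Joining P and Q at u therefore gives a level-(i+1) trail from v to w. Make it pending.

Represent a trail by the binary tree of joins that created it, with parent pointers and with endpoints recorded at each node. A join takes constant time.

To delete an edge e, climb to the root of its binary tree and remove that trail from its slot or from the pending list. Destroy the nodes on the path just climbed. The at most k subtrees hanging off this path are trails of lower levels that partition the other edges. Make them pending. This takes O(k) time.

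At most q + kz trails arise initially or from deletions. Each join lowers the number of current trails by one, so there are at most q + kz joins. Hence the main loop has O(q + kz) steps. Writing the outputs takes O(q) time in total.

At termination every live edge is in a stored trail. The number of live edges is thus at most Σ_{i<k} Nt·2^i < ND. ∎

We next apply this lemma to a contracted graph. A **linked system** in G consists of rooted trees and *links*, all of them pairwise edge-disjoint subgraphs of G, such that:

- each link is a trail with one or two edges;
- each of the two ends of a link is assigned to one tree containing that end vertex.

Trees may share vertices, including their roots, and may be single vertices. The *load* of a tree is the number of link ends assigned to it. We always drop trees of load zero, so the system has total size O(m).

**Lemma 7 (lifting).** Suppose a linked system has q links and N distinct roots, where q ≥ 2ND. Suppose every tree has depth at most h and load at most s. Then in time O(m + kq) we can find edge-disjoint cycles of length at most 2^k(2h+2) that cover at least q/(4s) edges.

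*Proof.* Form a multigraph H on the N roots. For each link, add an edge joining the roots of the trees to which its two ends are assigned. Run Lemma 6 on H.

Suppose it outputs an even set W. Each link in W defines a walk in G from one root to the other: a tree path, then the link, then another tree path. Let W′ be the set of edges traversed an odd number of times by these walks in total. Because W is even in H, the set W′ is even in G. Also |W′| ≤ 2^k(2h+2). Every edge of a link in W is traversed exactly once, so it belongs to W′.

Output W′, and declare *spent* every tree to which an end of a link in W is assigned. Delete from H every live link that has an end assigned to a spent tree. Different outputs then use different links and different trees, so they are edge-disjoint.

Let X be the total number of links output. At most 2X trees are spent. Every link that is output or deleted has an end assigned to a spent tree. By Lemma 6,
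$$2Xs\ \ge\ q-ND\ \ge\ q/2.$$
So at least X ≥ q/(4s) edges are covered.

Lemma 6 takes O(ND + kq) = O(kq) time. An edge of a tree T belongs to W′ exactly when an odd number of the ends of W assigned to T lie below it. This is computed by one bottom-up pass through T. Each tree is spent at most once, so all passes together take O(m) time. ∎

## 4. From nD edges to O(an) edges

Throughout this section, a ≥ 2 is an integer. A *leaf* of a rooted tree is a vertex with no children.

**Lemma 8 (tree packing).** Let s ≥ 1 be an integer and let h = 1 + log_a s. The edges of G can be partitioned into:

- at most an discarded edges;
- cycles of length at most 2h+1;
- rooted trees, each with exactly s edges, depth at most h, and at least (s+1)/2 leaves.

If C cycles are produced, the time is O(m + sC).

*Proof.* Maintain a working copy of G. Whenever a vertex has degree between 1 and a, discard its edges. This happens at most once per vertex, so at most an edges are discarded. With a queue of low-degree vertices, it takes O(m) time in total.

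If edges remain and no such vertex exists, start a breadth-first search at a non-isolated vertex. Examine one edge at a time, skipping the edge to the current vertex's parent. Stop as soon as an edge closes a cycle or the search tree has s edges. Remove that cycle or that tree from the working graph, and repeat. Each search takes O(s) time, which gives the time bound.

During a search, every fully scanned vertex has at least a children. If the search tree has depth j ≥ 1, then all vertices of depth at most j−2 are fully scanned. Hence a^{j−1} ≤ s, so j ≤ h. This also bounds the cycle length.

Finally, suppose a tree with s edges has I non-leaves. All but at most one of them are fully scanned, so s ≥ 2(I−1) + 1. The number of leaves is therefore s + 1 − I ≥ (s+1)/2. ∎

**Lemma 9 (one round).** Suppose 24an ≤ m ≤ nD. We can find edge-disjoint cycles of length O(2^k(1 + log_a D)), covering some number Y ≥ 1 of edges, in time O(kDn · Y/m).

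*Proof.* Set
$$\theta=\lfloor m/(16n)\rfloor,\qquad s=\lceil 32D/\theta\rceil .$$
Since 48n ≤ m ≤ nD, we have 3 ≤ s ≤ 32D and s = O(Dn/m).

Apply Lemma 8 and output its cycles. If they cover at least m/4 edges, stop. Otherwise, since an ≤ m/4, the trees contain at least m/2 edges. There are at most m/s trees. We turn them into a linked system.

*Roots.* Apply Lemma 4 with threshold θ to the vertex sets of the trees. The number N of representatives satisfies
$$N\le \frac{m}{s\theta}\le\frac{m}{32D}.$$
The trees without a representative have at most θn ≤ m/16 edges in total. Ignore them. The other trees contain at least 7m/16 edges.

*Links.* Call a leaf of one of these trees *usable* if it is not the representative of that tree. Each tree has at least (s−1)/2 ≥ s/3 usable leaves. Thus there are at least 7m/48 pairs (T, v) in which v is a usable leaf of T.

At each vertex v, pair up the trees in which v is a usable leaf, leaving at most one unpaired. For paired trees T and T′, let p and p′ be the parents of v in them. Remove the leaf v from both trees and make the two edges pv and vp′ a link. Assign its end p to T and its end p′ to T′. These parents were not leaves of the original trees, so they are never removed.

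The number of links is
$$q\ \ge\ \tfrac12\big(7m/48-n\big)\ \ge\ m/16\ \ge\ 2ND .$$
Re-root each tree at its representative, which it still contains. We now have a linked system with depth at most 2(1 + log_a s) and load at most s. Lemma 7 gives cycles of the stated length that cover at least m/(64s) edges.

In either case Y ≥ m/(64s). The time is O(km + sY) = O(ksY) = O(kDn · Y/m). ∎

Edges discarded or ignored within a round remain in the graph for the next round. Only the edges of output cycles are removed permanently. The same convention applies in Sections 5 and 7.

**Proposition 10.** A (24an, O(2^k(1 + log_a D)))-decomposition can be computed in time O(m + nD log n).

*Proof.* First apply Lemma 6 to G itself, with no deletions. This takes O(m + nD) time, produces cycles of length at most 2^k, and leaves at most nD edges.

Then apply Lemma 9 repeatedly while at least 24an edges remain. Let m_i be the number of edges at the start of round i. The round costs O(kDn · (m_i − m_{i+1})/m_i).

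For every round except the last, (m_i − m_{i+1})/m_i ≤ ln(m_i/m_{i+1}). These terms telescope to at most ln D. The last round contributes at most 1. The total time is O(kDn log D), which is O(nD log n) by (1). ∎

## 5. From 48n edges to (1+ε)n edges

**Lemma 11.** Let x be an integer with 1 ≤ x ≤ n, and suppose n + x ≤ m ≤ 48n. In time O(n + kx) we can find edge-disjoint cycles that cover at least x/(128D) edges, each of length
$$O\big(2^k\,(n/x)\log(Dn/x)\big).$$

*Proof.* Set
$$\eta=\frac{x}{2n},\qquad \sigma=\frac{16Dn}{x},\qquad R=1+\log_{1+\eta}\sigma=O\big((n/x)\log(Dn/x)\big).$$

*Growing balls.* Start with U = V(G) and Z = ∅. While U is nonempty, choose v ∈ U. Grow a breadth-first ball B around v in G[U], one full layer at a time, together with its search tree. Starting with B = {v}, apply these tests in order before adding each layer.

1. If |B| ≥ σ, or G[B] has an edge outside the search tree, stop and call B a *seed*.
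2. If at most η|B| edges join B to U∖B, add those edges to Z, stop, and call B *stalled*.

After stopping, remove B from U. Each adjacency list is scanned O(1) times, so the whole process takes O(n) time. The balls are disjoint, so |Z| ≤ ηn = x/2.

We claim that every ball has radius at most R. Let B_0, …, B_j be its successive stages, with j ≥ 1. For i ≤ j−2, the ball B_i fails test 2 and B_{i+1} induces a tree. So more than η|B_i| edges lead from B_i to U∖B_i, and their far endpoints are distinct. Hence |B_{i+1}| > (1+η)|B_i|. It follows that (1+η)^{j−1} ≤ |B_{j−1}| < σ, which proves the claim.

*Many seeds contain cycles.* Suppose at least n/σ = x/(16D) seeds induce an edge outside their search tree. Each contains a cycle of length at most 2R+1, and these cycles are vertex-disjoint. Output them and stop.

*Few seeds contain cycles.* Otherwise there are at most 2n/σ seeds, since at most n/σ seeds have σ or more vertices.

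Form a forest F from the search trees as follows. For each stalled ball that has an edge to a seed, add one such edge. Every component of F contains at most one seed. A component containing a seed has depth at most 3R+1 from the centre of that seed.

Any other component is a single stalled ball, which induces a tree. Every edge leaving it goes to another stalled ball. Such an edge was put in Z when the earlier of the two balls was removed. Therefore every edge outside F ∪ Z has both ends in components that contain seeds.

There are at least m − n − x/2 ≥ x/2 edges outside F ∪ Z. Choose q = ⌈x/2⌉ of them as links, and place a token at each of their 2q ends. Apply Lemma 5 with b = 8D to each component containing a seed. The result is a linked system of depth at most 3R+1 and load at most 16D. Its number of roots is at most
$$\frac{2n}{\sigma}+\frac{2q}{8D}=\frac{x}{8D}+\frac{q}{4D}\le\frac{q}{2D}.$$
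Lemma 7 now covers at least q/(64D) ≥ x/(128D) edges by cycles of length O(2^k R), in time O(n + kx). ∎

## 6. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1(b).** Apply Proposition 10 with a = 2. This leaves at most 48n edges and uses cycles of length O(2^k log D).

While the current number m′ of edges exceeds (1+ε)n, apply Lemma 11 with x = min{m′ − n, n}. Since x ≥ εn, all cycles have length O(2^k ε⁻¹ log(D/ε)). By (2), this is the claimed bound.

We have x ≥ (m′ − n)/47. Thus each round removes an Ω(1/D) fraction of the excess m′ − n. The excess starts at O(n) and is a positive integer as long as the loop continues, so there are O(D log n) rounds.

Each round removes at least x/(128D) edges, and at most 48n edges are removed in all. The values of x therefore sum to O(nD). The rounds take O(nD log n + knD) = O(nD log n) time in total. By (3), the overall time is O(m + 4^{1/δ}n^{1+δ}). ∎

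**Proof of Theorem 1(a).** For 2 ≤ d < 48, use part (b) with ε = 1. For d ≥ 48, apply Proposition 10 with a = ⌊d/24⌋. Then 24an ≤ dn and log a = Ω(log d). The length bound follows from (2), and the time bound follows from (3). ∎

**Proof of Corollary 2.** Parts 1 and 2 are Theorem 1(b) with ε = 1, taking δ = 1/(c+1) in part 2.

For part 3, take δ = 1/log log g. Then 2^{1/δ} = log g, and 4^{1/δ}n^δ ≤ n^δ log² n = n^{o(1)}. Theorem 1(a) gives length O((log g)(1 + log_d n)). Take d = 2, d = g and d = log n, respectively. ∎

## 7. Linear time: proof of Theorem 3

Let y = ⌈√log n⌉ and ℓ = 8^y. Theorem 1(b), with ε = 1 and δ = 1/y, gives the following.

> (∗) A multigraph with N ≤ n vertices and at most P edges has a (2N, O(y2^y))-decomposition computable in time O(P + ℓN).

We show that if m ≥ 384n, then in O(m) time we can cover at least m/12 edges by edge-disjoint cycles of length O(y16^y) = 2^{O(√log n)}. Repeating this until fewer than 384n edges remain proves the theorem, because the running times form a geometric series.

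**Step 1: extract long paths.** We partition the edges into cycles of length at most 3ℓ, simple paths with exactly 3ℓ edges, and at most n discarded edges.

Maintain a simple path Q, initially a single vertex. Let v be its last vertex, and repeat the following.

- Suppose v has an unused edge. Mark it used and follow it. If it returns to Q, output the resulting cycle and remove the cycle's edges from Q. Otherwise extend Q. If Q now has 3ℓ edges, set it aside and restart.
- Suppose v has no unused edge. If Q has an edge, discard its last edge and remove v from Q. Otherwise restart.

To restart, choose any vertex with an unused edge, and finish if there is none. A vertex removed in the second case never re-enters Q, so at most n edges are discarded. The process takes O(m) time.

If the cycles cover at least m/4 edges, we are done. Otherwise the paths contain at least m/2 edges. Their number P satisfies
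$$\frac{m}{6\ell}\le P\le\frac{m}{3\ell}.$$

**Step 2: choose few endpoints.** Each path has two *caps*: its first ℓ vertices and its last ℓ vertices. Apply Lemma 4 with θ = 16 to the 2P caps. This takes O(m) time and yields N ≤ P/8 representatives. The number of caps without a representative is at most
$$\frac{16n}{\ell}\le\frac{m}{24\ell}\le\frac P4 .$$
So at least 3P/4 paths have a representative in both caps.

**Step 3: compress and decompose.** Form a multigraph H on the N representatives. For each path with a representative in both caps, add an edge joining those two representatives. This edge stands for the subpath between them, which has between ℓ and 3ℓ edges. These subpaths are pairwise edge-disjoint.

Apply (∗) to H. The time is O(P + ℓN) = O(ℓP) = O(m). The resulting cycles cover at least 3P/4 − 2N ≥ P/2 edges of H.

Replace each covered edge by its subpath. This gives disjoint even sets in G, each of size O(ℓ · y2^y) = O(y16^y). Together they contain at least ℓP/2 ≥ m/12 edges. Splitting them into cycles takes O(m) time. ∎

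## References

- **[Awe85]** B. Awerbuch. Complexity of network synchronization. *J. ACM* 32(4), 1985.
- **[BKW03]** A. Blum, A. Kalai, H. Wasserman. Noise-tolerant learning, the parity problem, and the statistical query model. *J. ACM* 50(4), 2003.
- **[CGP+18]** T. Chu, Y. Gao, R. Peng, S. Sachdeva, S. Sawlani, J. Wang. Graph sparsification, spectral sketches, and faster resistance computation, via short cycle decompositions. FOCS 2018. arXiv:1805.12051.
- **[ES63]** P. Erdős, H. Sachs. Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl. *Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe* 12, 1963.
- **[JSS+25]** A. Jambulapati, S. Sachdeva, A. Sidford, K. Tian, Y. Zhao. Eulerian graph sparsification by effective resistance decomposition. SODA 2025. arXiv:2408.10172.
- **[LSY19]** Y. P. Liu, S. Sachdeva, Z. Yu. Short cycles via low-diameter decompositions. SODA 2019. arXiv:1810.05143.
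- **[PY19]** M. Parter, E. Yogev. Optimal short cycle decomposition in almost linear time. ICALP 2019, LIPIcs 132, 89:1–89:14.
- **[STZ24]** S. Sachdeva, A. Thudi, Y. Zhao. Better sparsifiers for directed Eulerian graphs. ICALP 2024. arXiv:2311.06232.
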